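# Non-Uniform Edgeworth Expansions for Linear Rank Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a general linear rank statistic under the null hypothesis we estimate the remainder of the Edgeworth expansion of any order at each point $x$. The bound consists of a local modulus of smoothness, a Lyapunov term with essentially Gaussian decay in $x$, and the contribution of single large entries of the matrix. Up to the Lyapunov term, this determines the order of the remainder in every polynomially weighted supremum norm. Without any smoothness condition we obtain the Nagaev–Bikelis inequality for the combinatorial central limit theorem and expansions for unbounded functions. The modulus can be omitted under an explicit condition on the matrix, which for orders one and two follows from van Zwet's conditions. The lattice case is also treated.

## 1. Introduction

Consider a real $n\times n$ matrix $A=(a_{ij})$, $n\ge2$. Let $\breve a_{ij}$ be obtained from $a_{ij}$ by subtracting its row mean and its column mean and adding the mean of all entries. We always assume that $\sigma_A^2=\sum_{i,j}\breve a_{ij}^2/(n-1)$ is positive, and put
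$$\hat a_{ij}=\breve a_{ij}/\sigma_A,\qquad L_r=\frac1n\sum_{i,j}|\hat a_{ij}|^r .$$
For a uniformly distributed permutation $\pi$ of $\{1,\dots,n\}$, the linear rank statistic $T=\sum_i\hat a_{i\pi(i)}$ has mean 0 and variance 1. The approximation of its distribution function $F$ by the standard normal distribution function $\Phi$ goes back to Hoeffding (1951). Bolthausen (1984) obtained
$$\sup_x|F(x)-\Phi(x)|\le KL_3. \tag{1.1}$$
For the first-order expansion $e_{1,A}(x)=\Phi(x)-\Phi'(x)(x^2-1)\sum_{i,j}\hat a_{ij}^3/(6n)$, Schneller (2026, Theorem 2.4) proves
$$\sup_x|F(x)-e_{1,A}(x)|\le K(C_1+1)L_4. \tag{1.2}$$
His hypothesis, modelled on Bickel and Robinson (1982), is that the second differences of $F$ with step $y\le L_4^{1/2}$ are bounded by $C_1(L_4+y^2)$. It is also imposed on the submatrices of $(\hat a_{ij})$ with up to eight rows and columns deleted. The second order is treated in Schneller (2025). For matrices of product form satisfying the conditions of van Zwet (1982), he obtains the two expansions with additional factors $(\log n)^2$ and $n^\epsilon$. Special cases are due to Bickel and van Zwet (1978), Robinson (1978) and Does (1983).

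These bounds do not decrease with $|x|$, although tests use the tails of $F$. For independent summands there are the non-uniform bounds of Nagaev (1965), Bikelis (1966), Osipov [see Petrov (1975), Chapter VI] and Michel (1976). Less is known for $T$. Theorem 3.6.1 of Schneller (2025) implies $|F(x)-\Phi(x)|\le K_r(L_3+L_{r+4})(1+|x|)^{-r}$; see also Simcharoen and Neammanee (2016). The relative error bounds of Liu and Zhang (2023) and Liu, Liu and Lu (2026) need exponential moments or bounded entries, and are at best of order $n^{-1/2}$. We know of no non-uniform Edgeworth expansion for general $A$.

We establish such expansions for every order and every matrix. Two special cases are easy to state. First, with an absolute constant $K$,
$$|F(x)-\Phi(x)|\le KL_3(1+|x|)^{-3}. \tag{1.3}$$
Second, let $0\le r\le4$ and suppose that
$$(1+|z|)^r\,|F(z+2y)-2F(z+y)+F(z)|\le C_1L_4$$
for all $z$ and $0\le y\le\min(1,L_4^{1/2})$. Then
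$$|F(x)-e_{1,A}(x)|\le K(C_1+1)L_4(1+|x|)^{-r}. \tag{1.4}$$
Taking second differences in (1.4) shows that the hypothesis is also necessary, up to the value of $C_1$. It involves no submatrices, and the case $r=0$ contains (1.2). The general result, Theorem 2.1, is pointwise and has an essentially Gaussian weight.

The results are stated in Section 2. In Section 3 we prove the basic estimate, a smoothed expansion for a truncated matrix. It rests on a theorem of Barvinok (2017) about zeros of the permanent, from which we derive cumulant bounds, and on an inequality of Roos (2019). Characteristic functions were used for (1.1) by Roos (2022). Section 4 removes the truncation, in the manner of Fuk and Nagaev (1971), and the smoothing, by Jackson's device from approximation theory. Section 5 contains the proofs that need no smoothness, Section 6 deals with the explicit conditions, and Section 7 shows what cannot be improved.

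## 2. The results

We fix integers $s\ge0$, $p\ge1$ and a number $0<\varepsilon<1$. Write $\langle x\rangle=1+|x|$ and $\Delta_yF(z)=F(z+y)-F(z)$, with iterates $\Delta_y^m$. From the cumulants $\kappa_r$ of $T$ we define polynomials $P_j$ and the expansion $e_s$ by
$$\exp\Big(\sum_{r\ge3}\frac{\kappa_rz^r}{r!}w^{r-2}\Big)=\sum_{j\ge0}P_j(z)w^j,\qquad e_s=\sum_{j=0}^sP_j\Big(-\frac d{dx}\Big)\Phi .$$
Thus $e_0=\Phi$, and $de_s$ has the same moments as $dF$ up to order $s+2$. The Lyapunov term and its weight are given by
$$\eta=\frac1n\sum_{i,j}\min\big(|\hat a_{ij}|^{s+2},|\hat a_{ij}|^{s+3}\big),\qquad \ell=\min\big(1,\eta^{1/(s+1)}\big),$$
$$g(x)=e^{-(1-\varepsilon)x^2/2}+(\ell/\langle x\rangle)^p .$$
Typically $\ell$ is of order $n^{-1/2}$ and $\eta$ of order $n^{-(s+1)/2}$. With $\gamma=\varepsilon/(8(p+s+1))$, the large entries are measured by
$$\nu(x)=\frac1n\#\{(i,j):|\hat a_{ij}|>x\},\qquad \nu^+(x)=\frac1n\#\{(i,j):\hat a_{ij}>x\},$$
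$$\nu^*(x)=\frac1n\sum_{|\hat a_{ij}|>\gamma\langle x\rangle}\big(\langle x\rangle^{-2}+\langle\hat a_{ij}-x\rangle^{-2}\big).$$
Finally, the smoothness of $F$ near $x$ is measured by
$$\omega(x)=\sup\big\{(1+|z-x|/\ell)^{-p}\,|\Delta_y^{s+1}F(z)|:\ z\in\mathbb R,\ 0\le y\le\ell\big\}.$$

**2.1 Theorem.** *There is a constant $K=K(s,p,\varepsilon)$ such that for all $A$ and all real $x$,*
$$|F(x)-e_s(x)|\le K\{\omega(x)+\eta g(x)+\nu(\gamma\langle x\rangle)\}. \tag{2.2}$$
*For $x\ge1$ we also have*
$$|e_s(x)-F(x)-\nu^+(x)|\le K\{\omega(x)+\eta g(x)+\nu^*(x)\}. \tag{2.3}$$

The next theorem shows that the first and the last term in (2.2) are both necessary.

**2.4 Theorem.** *For $r\ge0$ put*
$$E_r=\sup_x\langle x\rangle^r|F(x)-e_s(x)|,\qquad \Omega_r=\sup_{z,\ 0\le y\le\ell}\langle z\rangle^r|\Delta_y^{s+1}F(z)|,\qquad M_r=\sup_{x\ge1}x^r\nu(x).$$
*There is a constant $K=K(s,r)$ such that for all $A$,*
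$$K^{-1}(\Omega_r+M_r+\eta)\le E_r+\eta\le K(\Omega_r+M_r+\eta). \tag{2.5}$$

After $s$ integrations no smoothness is needed.

**2.6 Theorem.** *(a) For $s=0$, (2.2) and (2.3) hold for all $A$ without the term $\omega(x)$.*

*(b) For $s\ge1$ there are $K,\gamma'>0$, depending only on $s,p,\varepsilon$, such that for all $A$ and $x$,*
$$\Big|E(x-T)_+^s-\int(x-u)_+^s\,de_s(u)\Big|\le K\Big\{\eta g(x)+\frac1n\sum_{|\hat a_{ij}|>\gamma'\langle x\rangle}|\hat a_{ij}|^s\Big\}. \tag{2.7}$$

**2.8 Remarks.** (a) For $p=s+3$ and $\varepsilon=1/2$,
$$\eta g(x)+\nu(\gamma\langle x\rangle)\le\frac Kn\sum_{i,j}\min\Big(\frac{|\hat a_{ij}|^{s+2}}{\langle x\rangle^{s+2}},\frac{|\hat a_{ij}|^{s+3}}{\langle x\rangle^{s+3}}\Big)\le\frac{KL_{s+3}}{\langle x\rangle^{s+3}}. \tag{2.9}$$
The middle expression is the one used by Bikelis and Osipov. In particular, Theorem 2.6(a) gives (1.3).

To obtain (1.4), use Theorem 2.4 with $s=1$, where $\eta\le L_4$ and $M_r\le L_4$. One may replace $e_1$ by $e_{1,A}$. Indeed, for $n\ge3$ the cumulant $\kappa_3=n\sum\hat a_{ij}^3/((n-1)(n-2))$ differs from $n^{-1}\sum\hat a_{ij}^3$ by $O(L_3/n)=O(L_4)$, and for $n=2$ both vanish.

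(b) For $s=0$, (2.3) approximates $P(T>x)$ by $1-\Phi(x)+\nu^+(x)$. This is the analogue of A. V. Nagaev's formula for heavy-tailed sums [see Nagaev (1979)]. The mean of the error term $\nu^*$ over $[X,2X]$ is only $O(\nu(\gamma X)/X)$.

(c) Let $s\ge1$, and let $q$ be an $s$-fold primitive of a function $q^{(s)}$ of locally bounded variation. Taylor's formula writes $q(u)$ as a polynomial of degree at most $s$ plus an integral with respect to $dq^{(s)}(x)$. The integrand is $(u-x)_+^s/s!$ for $x>0$ and $\pm(x-u)_+^s/s!$ for $x\le0$. Since $dF-de_s$ annihilates such polynomials, (2.7) gives
$$\Big|Eq(T)-\int q\,de_s\Big|\le KL_{s+3}\int\langle x\rangle^{-3}\,|dq^{(s)}(x)| \tag{2.10}$$
whenever the right side is finite. For $s=1$ this sharpens Theorem 2.1 of Schneller (2026), which requires $q$, $q'$ and $q''$ to be bounded. For example, $q(u)=|u|$ is now allowed.

We turn to conditions that can be checked on the entries. Let
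$$V(t)=\frac1{n^3}\sum_{i,j,k,l}\sin^2\Big(\frac t2(\hat a_{ik}+\hat a_{jl}-\hat a_{il}-\hat a_{jk})\Big).$$

**2.11 Theorem.** *Let $0<\alpha<1$, allow $K$ to depend also on $\alpha$, and consider the inequality*
$$V(t)\ge\alpha\min(t^2,\log^2\ell). \tag{2.12}$$
*(a) If (2.12) holds for $|t|\le\alpha\ell^{-s-1}$, then (2.2) and (2.3) hold without $\omega(x)$.*

*(b) Suppose that $T$ takes its values in $x_0+D\mathbb Z$, where $\alpha\ell^{s+1}\le D\le\ell/\alpha$, and that (2.12) holds for $|t|\le\pi/D$. Then (2.2) and (2.3) hold without $\omega(x)$ at the points $x\in x_0+D(\mathbb Z+\frac12)$, provided $e_s$ is replaced by $\sum_{j=0}^sB_j(\frac12)D^je_s^{(j)}/j!$. Here the $B_j$ are the Bernoulli polynomials.*

For $s=1$ the replacement in (b) changes nothing. Corrections of this kind go back to Esseen (1945).

**2.13 Theorem.** *Let $a_{ij}=b_id_j$, and suppose that for some $0<\alpha<1$,*
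$$\sum_i(b_i-\bar b)^2\ge\alpha n,\qquad\sum_i|b_i-\bar b|^{2+\alpha}\le n/\alpha, \tag{2.14}$$
*where $\bar b$ is the mean, and that the $d_j$ satisfy the same inequalities. Assume one of the following.*

*(a) $m=1$, and for some $\zeta\ge n^{-3/2}\log n$ the set $\bigcup_j(d_j-\zeta,d_j+\zeta)$ has Lebesgue measure at least $\alpha n\zeta$.*

*(b) $m\ge1$ and $d_j=J(j/(n+1))$, where $J^{(m)}$ exists, is continuous and does not vanish on some nondegenerate closed subinterval of $(0,1)$.*

*Then for $s\le2m$, (2.2) and (2.3) hold without $\omega(x)$. The constant depends also on $\alpha$ and, in case (b), on $m$ and $J$. In particular,*
$$|F(x)-e_s(x)|\le KL_{s+3}(1+|x|)^{-s-3}. \tag{2.15}$$

By Hölder's inequality, (2.14) and (a) are equivalent to van Zwet's conditions as stated in Schneller (2026, Theorem 2.12). So for $s=1,2$ the factors $(\log n)^2$ and $n^\epsilon$ in that theorem are replaced by $(1+|x|)^{-4}$ and $(1+|x|)^{-5}$, the expansions being formed with the exact cumulants. For $J=\Phi^{-1}$, case (b) gives every order.

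In the proofs, $C$ and $c$ are positive constants that may change from line to line. They depend only on the fixed parameters and auxiliary functions, and never on $n$, $A$ or $x$.

## 3. Proof of the basic estimate

In Sections 3–5 we assume $a_{ij}=\hat a_{ij}$. Since $L_2\le1$ and $\ell^{s+1}=\min(1,\eta)$, we have $\ell^{s+1}(1+\eta)\le2\eta$ and
$$\nu(1)\le\frac1n\sum_{|a_{ij}|>1}a_{ij}^2\le\ell^{s+1}\le\eta,\qquad \frac1n\sum_{i,j}\min(|a_{ij}|,1)^r\le\ell^{r-2}\quad(2\le r\le s+3). \tag{3.1}$$
The last bound follows from the cases $r=2$ and $r=s+3$ by Hölder's inequality.

A *kernel* is a bounded measurable function $W$ with $W(u)=O(|u|^{-N})$ for every $N$. We write $W_\delta(u)=W(u/\delta)/\delta$. A kernel is *band-limited* if it is continuous and $\widehat W(t)=\int e^{\mathrm itu}W(u)\,du$ has compact support in $(-1,1)$.

Let $\tilde g$ denote $g$ with $\varepsilon/2$ in place of $\varepsilon$. Then
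$$\tilde g(z)\le C(1+|z-x|/\ell)^p\,g(x). \tag{3.2}$$
For $|z-x|\le\varepsilon\langle x\rangle/8$ we have $\tilde g(z)\le Cg(x)$ term by term. Otherwise $(1+|z-x|/\ell)^pg(x)\ge(\varepsilon/8)^p$, while $\tilde g\le2$. Estimates of the form $|f|\le C\eta g$ will always be proved for all $\varepsilon$ and $p$. By (3.2), they are therefore inherited by $|f|*|W_\delta|$ whenever $\delta\le C\ell$.

For a complex matrix $B$, let $\|B\|$ be the largest of the $2n$ row and column means of $(|b_{ij}|)$. We write $\mathbf 1$ for the matrix of ones and $\operatorname{per}$ for the permanent. Theorem 1.6 of Barvinok (2017) states that $\operatorname{per}Z\ne0$ whenever $\|Z-\mathbf 1\|\le\alpha_0/4$, where $\alpha_0=0.278\ldots$ solves $\alpha_0e^{1+\alpha_0}=1$. In particular this holds for $\|Z-\mathbf 1\|\le1/16$.

Let $A_\tau$ have the entries $\max(-\tau,\min(a_{ij},\tau))$. Let $T_\tau$ be the sum of these entries along $\pi$, with distribution function $F_\tau$, and put $\Lambda_\tau(z)=\log Ee^{zT_\tau}$.

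**3.3 Lemma.** *Let $z=h+\mathrm it$ and $0\le\tau_0\le\tau_1$, and suppose that $|z|e^{|h|\tau_1}\|A_{\tau_1}\|\le1/100$. Then $Ee^{zT_\tau}\ne0$ for $\tau\le\tau_1$, and for every integer $r\ge1$,*
$$|\Lambda_{\tau_1}^{(r)}(z)-\Lambda_{\tau_0}^{(r)}(z)|\le C_r(1+|z|\tau_1)e^{|h|\tau_1}\int_{\tau_0}^{\tau_1}\tau^{r-1}\nu(\tau)\,d\tau .$$

**Proof:** Suppose that $\|Z-\mathbf 1\|\le1/32$, and let $Z^{ij}$ be $Z$ without row $i$ and column $j$. Adding $w$ to the entry $(i,j)$ changes the permanent to $\operatorname{per}Z+w\operatorname{per}Z^{ij}$. By Barvinok's theorem this is nonzero for all complex $w$ with $|w|\le n/32$. Hence
$$|\operatorname{per}Z^{ij}|\le(32/n)\,|\operatorname{per}Z| .$$
Now let $0<\tau\le\tau_1$ and $|\zeta-z|\le1/(100\tau)$, and let $Z$ be the entrywise exponential of $\zeta A_\tau$. Then $Ee^{\zeta T_\tau}=\operatorname{per}Z/n!$ and
$$\|Z-\mathbf 1\|\le e^{0.01}|z|e^{|h|\tau}\|A_\tau\|+e^{0.01}-1\le1/32 .$$
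For $\tau$ different from all $|a_{ij}|$ it follows that
$$|\partial_\tau\Lambda_\tau(\zeta)|=\Big|\sum_{|a_{ij}|>\tau}\operatorname{sgn}(a_{ij})\,\zeta\,z_{ij}\frac{\operatorname{per}Z^{ij}}{\operatorname{per}Z}\Big|\le C(|z|+\tau^{-1})e^{|h|\tau}\nu(\tau).$$
Cauchy's estimate on this disc gives $|\partial_\tau\Lambda_\tau^{(r)}(z)|\le C_r(1+|z|\tau)e^{|h|\tau}\tau^{r-1}\nu(\tau)$. As $\Lambda_\tau^{(r)}(z)$ is continuous and piecewise smooth in $\tau\in[0,\tau_1]$, integration completes the proof. ∎

Let $\kappa_r'$ be the cumulants of $T_1$. Since $\Lambda_0=0$, the case $z=0$ gives
$$|\kappa_r|\le C_rL_r,\qquad|\kappa_r-\kappa_r'|\le\frac{C_r}n\sum_{|a_{ij}|>1}|a_{ij}|^r,\qquad|\kappa_r'|\le C_r . \tag{3.4}$$
For $r=1$ the third bound follows from the second.

The coefficients of $P_j$ are combinations of products $\prod\kappa_{r_i}$ with $\sum(r_i-2)=j$. For $3\le r\le s+2$ we have $L_r\le2\ell^{r-2}$ if $\eta\le1$, by (3.1), and always $L_r\le L_{s+2}^{(r-2)/s}\le(1+\eta)^{(r-2)/s}$. Consequently
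$$\begin{aligned}|(e_s-\Phi)^{(j)}(x)|&\le C(\ell+\eta)e^{-(1-\varepsilon)x^2/2}&&(0\le j\le s+1),\\ \ell^{s+1}|e_s^{(j)}|&\le C\eta g&&(1\le j\le s+1).\end{aligned} \tag{3.5}$$

Put $t_0=\ell^{-1/10}$, $h_0=\log t_0$, and
$$\varphi(z)=Ee^{zT_1},\qquad\chi(z)=\int e^{zx}de_s(x)=e^{z^2/2}\sum_{j=0}^sP_j(z).$$

**3.6 Lemma.** *There is $\ell_0=\ell_0(s)>0$ such that for $\ell\le\ell_0$ and $z=h+\mathrm it$ with $|h|\le h_0$, $|t|\le t_0$,*
$$|\varphi(z)|\le C|e^{z^2/2}|,\qquad|\varphi(z)-\chi(z)|\le C\eta|z|\langle z\rangle^{3s+3}e^{|h|}\,|e^{z^2/2}| . \tag{3.7}$$
*Moreover, for every $\ell$, every $N$ and $u\ge0$,*
$$P(|T_1|\ge u)\le C_N\{e^{-u^2/2}+(\ell/\langle u\rangle)^N\}. \tag{3.8}$$

**Proof:** By Hölder's inequality and (3.1) with $r=3$, we have $\|A_1\|\le\ell^{1/3}$. Since $|z|e^{|h|}\le2\ell^{-1/5}$, Lemma 3.3 applies with $\tau_0=0$, $\tau_1=1$ on the whole rectangle when $\ell$ is small. It gives $|\Lambda_1^{(s+3)}(z)|\le C\eta\langle z\rangle e^{|h|}$. By (3.4), $|\kappa_r-\kappa_r'|\le C\eta$ for $1\le r\le s+2$. Taylor's formula therefore yields
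$$\varphi(z)=e^{z^2/2}f(1)e^{\rho(z)},\qquad f(w)=\exp\Big(\sum_{r=3}^{s+2}\frac{\kappa_rz^r}{r!}w^{r-2}\Big),$$
where
$$|\rho(z)|\le C\eta|z|\langle z\rangle^{s+3}e^{|h|}\le C\ell^{s+1}t_0^{s+5}\le C .$$
Let $w_0=1/(\ell\langle z\rangle^3)$, which is at least 2 for small $\ell$. From $|\kappa_r|\le C\ell^{r-2}$ we get $|f(w)-1|\le C\min(1,|z|)$ for $|w|\le w_0$. The first $s+1$ Taylor coefficients of $f$ are $P_0(z),\dots,P_s(z)$, so Cauchy's estimates give
$$\Big|f(1)-\sum_{j=0}^sP_j(z)\Big|\le C|z|w_0^{-s-1}=C\eta|z|\langle z\rangle^{3s+3}.$$
This proves (3.7).

If $\ell>\ell_0$, then (3.8) holds because each moment of $T_1$ is bounded by a constant, by (3.4). Let $\ell\le\ell_0$, where we may assume $h_0\ge1$. Markov's inequality and (3.7) with $h=\pm\min(u,h_0)$ give the bound $Ce^{-u^2/2}$ for $u\le h_0$. For $u>h_0$ they give
$$Ce^{-h_0u/2}\le Ce^{-h_0^2/4}e^{-u/4}\le C_N(\ell/\langle u\rangle)^N. \qquad ∎$$

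The next inequality is, apart from the constant, due to Roos (2019). We include a short proof. For a real $n\times n$ matrix $\Theta$ let
$$S_{ijkl}=\sin^2\big(\tfrac12(\theta_{ik}+\theta_{jl}-\theta_{il}-\theta_{jk})\big),\qquad\mathcal V(\Theta)=n^{-3}\sum_{i,j,k,l}S_{ijkl}.$$

**3.9 Lemma.** $\big|E\exp\big(\mathrm i\sum_j\theta_{j\pi(j)}\big)\big|\le\exp(-\mathcal V(\Theta)/32)$.

**Proof:** We use induction on $n$. For $n\le1$ we have $\mathcal V=0$ (by convention if $n=0$). For $n\ge2$ choose distinct rows $i,j$ and distinct columns $k,l$ uniformly at random, and let $\Theta'$ be the matrix left after deleting them. Averaging over the two ways to match $\{i,j\}$ with $\{k,l\}$ produces a factor of modulus $(1-S_{ijkl})^{1/2}$. So the left side is at most
$$E\big[(1-S_{ijkl}/2)\,e^{-\mathcal V(\Theta')/32}\big].$$
Let $Y$ be the part of $\mathcal V=\mathcal V(\Theta)$ coming from quadruples with a deleted index. Then $\mathcal V(\Theta')\ge\mathcal V-Y$, $0\le Y\le8$ and $EY\le8\mathcal V/n$. Also $ES_{ijkl}\ge\mathcal V/n$. Since $e^{Y/32}\le1+Y/16$, the expectation is at most
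$$e^{-\mathcal V/32}(1-ES_{ijkl}/2+EY/16)\le e^{-\mathcal V/32}. \qquad ∎$$

We can now prove the basic estimate for $H_1=F_1-e_s$.

**3.10 Proposition.** *Let $W$ be a band-limited kernel, $0<\alpha<1$ and $\alpha\ell^{s+1}\le\delta\le\ell/\alpha$. Suppose that $\delta\ge48\ell$, or that (2.12) holds for $|t|\le1/\delta$. Then*
$$|H_1*W_\delta|\le C\eta g .$$

**Proof:** If $\ell\ge c$, then (3.5) and (3.8) give $|H_1(x)|\le C\eta\langle x\rangle^{-p}\le C\eta g(x)$, which suffices. So let $\ell$ be small. We may assume $\widehat W=1$ near 0, because $W=W^0*W$ for a band-limited kernel $W^0$ with this property. Then $\widehat W(\delta t)=1$ for $|t|\le t_0$.

We first show that
$$|\varphi(\mathrm it)|\le Ce^{-c\log^2\ell}\qquad\text{for }t_0\le|t|\le1/\delta. \tag{3.11}$$
Under (2.12) this follows from Lemma 3.9, since $\mathcal V(tA_1)\ge V(t)-4\nu(1)\ge V(t)-4$. In the other case let $u_{ijkl}$ be the alternating sums of four entries of $A_1$ that occur in $\mathcal V$. The variance formula and (3.1) give
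$$n^{-3}\sum u_{ijkl}^2=4(1-1/n)\kappa_2',\qquad n^{-3}\sum|u_{ijkl}|^3\le64\ell .$$
By (3.4), $\kappa_2'\ge1/2$ for small $\ell$. From $\sin^2(u/2)\ge u^2/4-|u|^3/12$ we obtain
$$\mathcal V(tA_1)\ge t^2/4-6\ell|t|^3\ge t^2/8\qquad\text{for }|t|\le1/(48\ell),$$
and (3.11) follows again.

Suppose that $|x|>h_0$. For $|z-x|\le|x|/2$, (3.5) and (3.8) show that for every $N$,
$$|H_1(z)|\le C_N\{e^{-x^2/10}+(\ell/\langle x\rangle)^N\}\le C_N'(\ell/\langle x\rangle)^N .$$
Moreover, $H_1$ is bounded, and the integral of $|W_\delta|$ outside $[-|x|/2,|x|/2]$ is at most $C_N(\ell/\langle x\rangle)^N$. The choice $N=p+s+1$ gives the assertion.

Suppose now that $|x|\le h_0$. The function
$$G(z)=\int e^{zu}H_1(u)\,du=\frac{\chi(z)-\varphi(z)}z$$
is entire, and
$$H_1*W_\delta(x)=\frac1{2\pi}\int_{-1/\delta}^{1/\delta}e^{-\mathrm itx}G(\mathrm it)\widehat W(\delta t)\,dt .$$
By (3.11) and $1/\delta\le\ell^{-s-1}/\alpha$, the range $|t|>t_0$ contributes $O(\ell^N)$ for every $N$. What remains is the integral of $e^{-zx}G(z)/(2\pi\mathrm i)$ over $[-\mathrm it_0,\mathrm it_0]$. We move this segment to the line $\operatorname{Re}z=x$. By (3.7),
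$$|e^{-zx}G(z)|\le C\eta\langle z\rangle^{3s+3}\exp\big(|h|+h^2/2-hx-t^2/2\big).$$
On the two horizontal sides we have $h^2/2-hx\le0$ and $|t|=t_0$, so they contribute $O(\ell^N)$. The new vertical side contributes at most
$$C\eta\langle x\rangle^{3s+3}e^{|x|-x^2/2}\le C\eta e^{-(1-\varepsilon)x^2/2}.$$
Finally, $\ell^N\le C\eta(\ell/\langle x\rangle)^p$ for $|x|\le h_0$ and $N=p+s+2$. ∎

## 4. Proof of Theorems 2.1 and 2.4

We begin by comparing $F$ with $F_1$.

**4.1 Lemma.** *For all real $x$ and $z$,*
$$|F_1(z)-F(z)|\le C(1+|z-x|/\ell)^p\,\eta g(x)+\nu(\gamma\langle x\rangle). \tag{4.2}$$
*If $x\ge1$, then also*
$$|F_1(z)-F(z)-\nu^+(x)|\le C(1+|z-x|/\ell)^{p+2}\{\eta g(x)+\nu^*(x)\}. \tag{4.3}$$

**Proof:** Put $\beta=\gamma\langle x\rangle$ and $m=p+s+1$, so that $m\beta=\varepsilon\langle x\rangle/8$. Both left sides are at most $2\nu(1)\le2\eta$. We may therefore assume that $\beta\ge1$ and $|z-x|\le m\beta$. Let
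$$N_u=\#\{i:|a_{i\pi(i)}|>u\},\qquad U=\sum_i|a_{i\pi(i)}|\,1\{1<|a_{i\pi(i)}|\le\beta\},$$
$$\mathcal B=\{U\ge m\beta\}\cup\{N_1\ge1,\ |T_1|\ge|x|-2m\beta\}.$$
We claim that
$$P(\mathcal B)\le C\eta g(x). \tag{4.4}$$

For $w_{ij}\ge0$, expanding the product and using $n!/(n-k)!\ge(n/e)^k$ gives
$$E\prod_i(1+w_{i\pi(i)})\le\sum_{k=0}^n\frac{(n-k)!}{n!}\,\frac{(\sum w_{ij})^k}{k!}\le\exp\Big(\frac en\sum_{i,j}w_{ij}\Big).$$
Take $w_{ij}=(\beta/\ell)^{|a_{ij}|/\beta}-1$ if $1<|a_{ij}|\le\beta$, and $w_{ij}=0$ otherwise. By convexity $w_{ij}\le|a_{ij}|/\ell$, so $n^{-1}\sum w_{ij}\le1$ by (3.1). Markov's inequality now gives
$$P(U\ge m\beta)\le e^e(\ell/\beta)^m\le C\eta g(x).$$

Next fix $(i,k)$, put $l=\pi(i)$ and $j=\pi^{-1}(k)$, and interchange the values of $\pi$ at $i$ and $j$. The resulting permutation has the conditional law of $\pi$ given $\pi(i)=k$. The interchange alters $T_1$ by at most 4, and it alters $T$ by $a_{ik}+a_{jl}-a_{il}-a_{jk}$. Each of the random positions $(j,l)$, $(i,l)$, $(j,k)$ takes any given value with probability at most $1/n$. So the corresponding entries have second moments at most $L_2\le1$. Hence
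$$P(|T_1|\ge u\mid\pi(i)=k)\le P(|T_1|\ge u-4),\qquad E\big((T-a_{ik})^2\mid\pi(i)=k\big)\le16. \tag{4.5}$$
By (4.5) and (3.8), the second event in $\mathcal B$ has probability at most
$$\nu(1)\,P\big(|T_1|\ge(1-\varepsilon/4)|x|-5\big)\le C\eta g(x).$$
This proves (4.4).

Outside $\mathcal B$, the condition $N_\beta=0$ implies $1\{T>z\}=1\{T_1>z\}$. Indeed, either $N_1=0$ and $T=T_1$, or both $|T|$ and $|T_1|$ are less than $|x|-m\beta\le|z|$. Since $P(N_\beta\ge1)\le\nu(\beta)$, we obtain (4.2).

Let $x\ge1$, so that $z>0$ and $\beta\le x$. Outside $\mathcal B$, the condition $N_\beta\ge1$ implies $T_1\le z$. Thus $F_1(z)-F(z)$ differs from $P(T>z,\ N_\beta\ge1)$ by at most $P(\mathcal B)$. This probability in turn differs from $E(N_\beta1\{T>z\})$ by at most
$$EN_\beta(N_\beta-1)\le2\nu(\beta)^2\le2\nu(\beta)/\beta^2\le C\nu^*(x).$$
Finally,
$$E(N_\beta1\{T>z\})-\nu^+(x)=\frac1n\sum_{|a_{ik}|>\beta}\big(P(T>z\mid\pi(i)=k)-1\{a_{ik}>x\}\big).$$
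The indicators $1\{T>z\}$ and $1\{a_{ik}>x\}$ can differ only if $|T-a_{ik}|+|z-x|\ge|a_{ik}-x|$. By (4.5) and Chebyshev's inequality, each summand is therefore at most $C\langle z-x\rangle^2\langle a_{ik}-x\rangle^{-2}$ in modulus. This proves (4.3). ∎

**Proof of Theorem 2.1:** Let $H=F-e_s$, $m=s+1$ and $\delta=48\ell$. Take a band-limited kernel $W$ with integral 1. Then
$$\widetilde W=\sum_{j=1}^m(-1)^{j-1}\binom mjW_j$$
is also band-limited with integral 1, and
$$H(x)-H*\widetilde W_\delta(x)=(-1)^m\int\Delta_{-\delta u}^mH(x)\,W(u)\,du . \tag{4.6}$$
For $y\ne0$ and $N=\lceil|y|/\ell\rceil$, the operator $\Delta_y$ is, up to sign, a sum of $N$ translates of $\Delta_{|y|/N}$. So $\Delta_y^mF(x)$ is, up to sign, a sum of $N^m$ terms $\Delta^m_{|y|/N}F(z)$ with $|z-x|\le m|y|$. It follows that
$$|\Delta_{-\delta u}^mF(x)|\le C\langle u\rangle^{m+p}\omega(x).$$
The mean value theorem, (3.5) and (3.2) give $|\Delta_{-\delta u}^me_s(x)|\le C\langle u\rangle^{m+p}\eta g(x)$. Hence (4.6) is at most $C\{\omega(x)+\eta g(x)\}$ in modulus.

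It remains to consider
$$H*\widetilde W_\delta=H_1*\widetilde W_\delta-(F_1-F)*\widetilde W_\delta .$$
The first term is bounded by Proposition 3.10. For the second we integrate (4.2) or (4.3), with $z=x-\delta u$, against $|\widetilde W(u)|\,du$. This yields (2.2) and (2.3), respectively. ∎

**Proof of Theorem 2.4:** Take $p\ge r$ and $\varepsilon=1/2$. Since $\langle x\rangle\le\langle z\rangle(1+|z-x|/\ell)$, we have $\langle x\rangle^r\omega(x)\le\Omega_r$. Since $\nu(\gamma)\le C\eta$, we have $\langle x\rangle^r\nu(\gamma\langle x\rangle)\le C(M_r+\eta)$. So (2.2) gives the upper bound in (2.5).

Writing $F=H+e_s$ and using (3.5), we get $\Omega_r\le C(E_r+\eta)$. It remains to bound $M_r$, which is finite. For $X\ge1/\gamma$ we average (2.3) over $x\in[X,2X]$. As $\int_X^{2X}\nu^*(x)\,dx\le C\nu(\gamma X)\le CM_rX^{-r}$, this gives
$$(2X)^r\nu^+(2X)\le C(E_r+\eta)+CM_r/X .$$
Passing from $A$ to $-A$ leaves $E_r$, $M_r$ and $\eta$ unchanged, so the same bound holds with $\nu$ in place of $\nu^+$. Thus $x^r\nu(x)\le C(E_r+\eta)+M_r/2$ for all $x$ above a constant. Below that constant, $x^r\nu(x)\le C\eta$ for $x\ge1$. Hence $M_r\le C(E_r+\eta)$. ∎

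## 5. Proof of Theorem 2.6

If the basic estimate is available at the scale $\ell^{s+1}$, the monotonicity of $F_1$ can take the place of $\omega$.

**5.1 Lemma.** *Suppose that some $\delta\le\ell^{s+1}/\alpha$ satisfies the hypotheses of Proposition 3.10. Then $|H_1|\le C\eta g$, and (2.2) and (2.3) hold without $\omega(x)$.*

**Proof:** Choose a band-limited kernel $W\ge0$ with integral 1, for instance the normalized square of a real function whose Fourier transform is smooth and has compact support in $(-\frac12,\frac12)$. By monotonicity,
$$\big(F_1(z+\delta)-F_1(z-\delta)\big)\int_{-1}^1W\le F_1*W_\delta(z+2\delta)-F_1*W_\delta(z-2\delta).$$
The integral on the left is positive, since $W$ is analytic. On the right we insert $F_1=H_1+e_s$. By Proposition 3.10, (3.5) and (3.2), the right side is at most $C\eta g(z)$. Using (3.5) again, the oscillation of $H_1$ on $[z-\delta,z+\delta]$ is at most $C\eta g(z)$.

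Adding these bounds over consecutive intervals and using (3.2), we obtain
$$|H_1(x)-H_1(x-\delta u)|\le C\langle u\rangle^{p+1}\eta g(x).$$
Integration against $W$ shows that $|H_1-H_1*W_\delta|\le C\eta g$, and hence $|H_1|\le C\eta g$. The last assertion follows from Lemma 4.1 with $z=x$. ∎

For $s=0$ the lemma applies with $\delta=48\ell$. This proves part (a).

For part (b), let $s\ge1$. By (3.1), the quantities $\eta$ and $\ell$ belonging to order 0 are at most twice the $\ell$ belonging to order $s$. So the case just proved gives $|F_1-\Phi|\le C\ell g$. Together with (3.5), this shows
$$\ell^s|H_1|\le C\eta g. \tag{5.2}$$
Let $If(x)=\int_{-\infty}^xf(u)\,du$. The left side of (2.7) equals $s!\,|I^sH(x)|$. Take $\delta=48\ell$ and a band-limited kernel $W$ with $\widehat W=1$ near 0. Then $W$ has integral 1 and all its higher moments vanish. Therefore
$$Q(u)=\frac{u^{s-1}}{(s-1)!}1\{u>0\}-I^sW(u)$$
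is a kernel, and
$$I^sH=I^s(H*W_\delta)+\delta^s\,H*Q_\delta .$$
By (5.2) and (4.2), the second term is at most $C\{\eta g(x)+\nu(\gamma\langle x\rangle)\}$ in modulus. This is bounded by the right side of (2.7).

The moments of $H*W_\delta$ of order less than $s$ vanish, because those of $H$ do. So $I^s(H*W_\delta)$ can be computed by integrating from either end of the line. We apply Proposition 3.10 and (4.2) with the parameters $\varepsilon/2$ and $p+s$, and call the corresponding constant $\gamma'$. This gives
$$|I^s(H*W_\delta)(x)|\le C\int_{|x|}^\infty\langle u\rangle^{s-1}\Big\{\eta e^{-(1-\varepsilon/2)u^2/2}+\eta\Big(\frac\ell{\langle u\rangle}\Big)^{p+s}+\nu(\gamma'\langle u\rangle)\Big\}du .$$
The first two terms integrate to at most $C\eta g(x)$. The third integrates to at most $Cn^{-1}\sum_{|a_{ij}|>\gamma'\langle x\rangle}|a_{ij}|^s$. ∎

## 6. Proof of Theorems 2.11 and 2.13

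**Proof of Theorem 2.11:** Part (a) is Lemma 5.1 with $\delta=\ell^{s+1}/\alpha$.

For (b), choose a smooth, real, even function $\xi$ with compact support in $(-3\pi/2,3\pi/2)$ and $\sum_{j\in\mathbb Z}\xi(t+2\pi j)=1$. Define a kernel $W$ by
$$\widehat W(t)=\xi(t)\,\frac{t/2}{\sin(t/2)}.$$
The Fourier transform of $W*1_{[-1/2,1/2]}$ is $\xi$. By inversion, $\int_{j-1/2}^{j+1/2}W$ equals 1 for $j=0$ and 0 for all other integers $j$. Since $F$ is constant between lattice points, at every midpoint $x$ we have
$$F(x)=F*W_D(x)=e_s*W_D(x)+H_1*W_D(x)-(F_1-F)*W_D(x).$$

The last term is handled by Lemma 4.1, as in the proof of Theorem 2.1.

For the second term, note that the alternating sums in $V$ vanish or are differences of two values of $T$. So $V$ is even and has period $2\pi/D$. Hence (2.12) extends to $|t|\le3\pi/(2D)$, with $\alpha/9$ in place of $\alpha$. Proposition 3.10, applied to a rescaling of $W$ with $\delta=2D/(3\pi)$, gives $|H_1*W_D|\le C\eta g$.

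For the first term, $\widehat W(t)=\sum_jB_j(\frac12)(\mathrm it)^j/j!$ near 0. So the moments of $W$ are the numbers $B_j(\frac12)$, which vanish for odd $j$. By Taylor's formula, (3.5) and (3.2), $e_s*W_D$ differs from $\sum_{j\le s}B_j(\frac12)D^je_s^{(j)}/j!$ by at most $C\eta g$. ∎

For Theorem 2.13 we may centre both sequences, so that $\bar b=\bar d=0$. Let $\|u\|$ now denote the distance from the real number $u$ to $2\pi\mathbb Z$. In case (a), the following lemma is a counting argument of the kind used by van Zwet (1982).

**6.1 Lemma.** *Under the assumptions of Theorem 2.13 there is $c>0$ with the following property. For $0<v\le cn^m$ and every real $\theta$, at least $cn$ indices $k$ satisfy*
$$\|vd_k-\theta\|\ge c\min(v,n^{-1/2}\log n).$$

**Proof:** By (2.14), for every real $y$,
$$\frac1n\sum_k(d_k-y)^2\ge\alpha+y^2,\qquad\frac1n\sum_k|d_k-y|^{2+\alpha}\le C(\alpha+y^2)^{1+\alpha/2}.$$
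The inequalities of Hölder and Chebyshev therefore give constants $c_1,B>0$ such that
$$\#\{k:\ |d_k|\le B,\ |d_k-y|\ge c_1\}\ge c_1n\qquad\text{for all }y. \tag{6.2}$$
We choose them so that (6.2) also holds for the $b_i$. We may assume $|\theta|\le\pi$. If $v\le1/B$ and $|d_k|\le B$, then $\|vd_k-\theta\|\ge\min(|vd_k-\theta|,\pi-1)$. So (6.2) with $y=\theta/v$ proves the lemma for these $v$. Now let $v>1/B$. By decreasing $c$ we may assume that $n$ is large.

In case (a), take a maximal $\zeta$-separated subset of $\{d_1,\dots,d_n\}$. Its $2\zeta$-neighbourhood has measure at least $\alpha n\zeta$, so it has at least $\alpha n/4$ points. By Chebyshev's inequality, at least $\alpha n/8$ of them lie in a fixed bounded interval. For $\rho\le1$, the points $y$ of this interval with $\|vy-\theta\|<\rho$ form at most $Cv$ intervals of length at most $2\rho/v$. These contain at most $C(\rho/\zeta+v)$ of the separated points. For $\rho=cn^{-1/2}\log n$, $v\le cn$ and small $c$, this number is at most $\alpha n/16$.

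In case (b), let $\mathcal I$ be the given interval and put $r=\lfloor c_2(n+1)v^{-1/m}\rfloor$. Choose $c_2$ so small that $mr/(n+1)$ is at most half the length of $\mathcal I$ and $c_2^m\max_{\mathcal I}|J^{(m)}|\le1$. Then choose $c$ so small that $r\ge1$. If $j/(n+1)$ lies in the left half of $\mathcal I$, the mean value theorem gives
$$c_3\le\Big|\sum_{i=0}^m(-1)^i\binom mi(vd_{j+ir}-\theta)\Big|\le1$$
with a constant $c_3>0$. The coefficients are integers, so $\|vd_{j+ir}-\theta\|\ge2^{-m}c_3$ for some $i$. There are at least $cn$ such $j$, and each index belongs to at most $m+1$ of these progressions. ∎

**Proof of Theorem 2.13:** The alternating sums in $V$ equal $(b_i-b_j)(d_k-d_l)/\sigma_A$, and $c\sqrt n\le\sigma_A\le C\sqrt n$. By (6.2), at least $c_1^2n^2$ pairs $(i,j)$ satisfy $c_1\le|b_i-b_j|\le2B$. For each such pair and each $l$, apply Lemma 6.1 with $v=|t||b_i-b_j|/\sigma_A$ and $\theta=vd_l$. Since $\sin^2(u/2)\ge\|u\|^2/\pi^2$, we obtain
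$$V(t)\ge c\min(t^2,\log^2n)\qquad\text{for }|t|\le cn^{m+1/2}.$$
The entries with $|\hat a_{ij}|\le1/(2\sqrt n)$ contribute at most $1/4$ to $L_2\ge1/2$. Hence $\eta\ge\frac14(2\sqrt n)^{-s-1}$ and $\ell\ge cn^{-1/2}$. It follows that $\log^2\ell\le C\log^2n$, and that $\ell^{-s-1}\le Cn^{m+1/2}$ for $s\le2m$. So Theorem 2.11(a) applies, and (2.15) follows from (2.9). ∎

## 7. Some remarks on optimality

1. Theorem 2.6(a) fails for $\varepsilon=0$, whatever positive constant is used for $\gamma$. Take $b_i=d_i=(i/(n+1))^2$. By Theorem 2.13 with $s=1$, the function $\sqrt n(F-\Phi)$ converges to a nonzero multiple of $(x^2-1)e^{-x^2/2}$. For $s=0$, however, $\eta$ is of order $n^{-1/2}$.

2. The second summand of $g$ cannot be omitted in Theorem 2.6(a). For the identity matrix, $|\hat a_{ij}|\le1$ and $T+1$ is the number of fixed points of $\pi$. Its Poisson limit has tails heavier than any Gaussian.

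3. The number of integrations in (2.7) cannot be reduced. Let $n$ be even and $a_{ij}=b_id_j$, where each sequence consists of $n/2$ zeros and $n/2$ ones. Then $T$ is lattice with span $D$ of order $n^{-1/2}$. The Fourier transform of $I^{s-1}H$ at $2\pi/D$ has modulus of order $n^{-s/2}$, whereas the integral of the right side of (2.7) is $O(n^{-(s+1)/2})$. In this example $V(t)=\frac n4\sin^2(tD/2)$, so Theorem 2.11(b) still gives expansions of every order at the midpoints.

4. The restriction $s\le2m$ in Theorem 2.13 is sharp. With the $b_i$ of Remark 3 and $J(u)=u^m$, the statistic lies on a lattice with span of order $n^{-m-1/2}$. So $F$ has a jump of at least this order, while $\eta$ is of order $n^{-(s+1)/2}$. For $m=1$ this example also satisfies (a).

5. The summand $\eta$ in the middle of (2.5) is needed. For the example of Remark 4 with $m=1$ we have $\kappa_3=0$, so $\sup|F-\Phi|=O(1/n)$ by Theorem 2.13. Yet for $s=0$ both $\eta$ and $\Omega_0$ are of order $n^{-1/2}$.
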